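\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\db}{\bar\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\rt}{\mathrm r}
\newcommand{\lt}{\mathrm l}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[The Degasperis--Procesi equation on the half-line]
{A scalar proof of the long-time asymptotics for the Degasperis--Procesi
equation on the half-line}
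\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the asymptotic formula of Boutet de Monvel, Lenells
and Shepelsky for the Degasperis--Procesi equation on the half-line, with the
same error bound throughout the similarity region. Their $3\times3$-matrix
Riemann--Hilbert problem is replaced by a problem for one scalar function that
jumps across a hyperbola, and the asymptotics are read off from the
Cauchy--Pompeiu formula. We also correct a sign in the definition of the
reflection coefficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Its \cite{I} and of Deift and Zhou \cite{DZ}, the standard
route to the long-time behavior of an integrable PDE has been steepest descent
for a Riemann--Hilbert (RH) problem. On a half-line, the RH problem is usually
supplied by the method of Fokas \cite{F}, which analyzes both halves of the Lax
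pair at once. The resulting contours are much more complicated than on the line.

This paper concerns the Degasperis--Procesi (DP) equation
\begin{equation}\label{DP}
u_t-u_{txx}+3u_x+4uu_x-3u_xu_{xx}-uu_{xxx}=0
\end{equation}
in the quarter plane $\Omega=\{x\ge0,\ t\ge0\}$. Boutet de Monvel, Lenells and
Shepelsky \cite{BLS} showed that a solitonless solution with rapidly decaying
boundary values is a modulated wave of size $t^{-1/2}$ in the region $0<x/t<3$,
and they computed its amplitude and phase. We reprove their theorem (Theorem
\ref{main} below), including its uniformity as $x/t\to3$. The statement differs
from the printed one in a single sign, which is explained in Remark \ref{sign}.

The equation goes back to \cite{DP} and its Lax pair to \cite{DHH}. Inverse
scattering on the line was developed in \cite{CIL,BS}, and a RH problem for the
half-line was found in \cite{L}. The proof in \cite{BLS}, which is the only one
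we know, modifies that problem into one on $36$ regions with twelve critical
points and analyzes it with the $L^3$ theory of Carleson contours \cite{LC}. On
the line, Zhou, Wang and Fan \cite{ZWF} have applied the $\db$ method to the
$3\times3$ problem, with error $O(t^{-3/4})$ in the similarity region.

The present proof is shorter for four reasons.
\begin{enumerate}[$(a)$]
\item The spectral parameter is a root $\ell$ of $\ell^3-\ell=\lambda$. The three
eigenfunctions become three values of one scalar function, which jumps only
across a hyperbola. One computation handles both branches.
\item For bounded $\ell$ the eigenfunctions are normalized at the current
boundary point $(0,t)$, so they have no singularity at $\lambda=0$. The
scattering data then depend on $t$, but they converge rapidly. This follows from
positivity and the maximum principle.
\item Errors of order $1/t$ are acceptable. Hence different normalizations can be
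joined by cut-off functions, and the jump can be removed by a non-analytic
extension. No singular integral operator is inverted, and no analytic
approximation of the reflection coefficient is needed.
\item The solution $u$ is recovered from $u-u_{xx}$ by a convolution, so no
asymptotic formula is differentiated.
\end{enumerate}

Several ingredients are borrowed. The construction of third-order eigenfunctions
from Wronskians of adjoint solutions follows Deift, Tomei and Trubowitz
\cite{DTT}. The high-energy gauge and the reconstruction at $\lambda=0$ come from
\cite{BS,L}. Positivity for the DP spectral problem was exploited in \cite{LS}.
Non-analytic extensions are due to McLaughlin and Miller \cite{MM} and, for
long-time asymptotics, to Dieng, McLaughlin and Miller \cite{DMM}. Apart from the
Lax pair and textbook facts on ODEs and Cauchy integrals, the only result quoted
without proof is the classical parabolic cylinder model of Appendix \ref{app}.
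From \cite{BLS} we take only the definitions needed to state the theorem.

Section \ref{s2} sets up the Lax pair and the hypotheses. Section \ref{s3}
constructs the scalar RH problem, Section \ref{s4} finds its asymptotics, and
Section \ref{s5} deduces the main theorem.

\section{Preliminaries}\label{s2}

Let $u$ be a smooth solution of \eqref{DP} in $\Omega$, and set $m=u-u_{xx}+1$
and $g_j(t)=\partial_x^ju(0,t)$. We assume that $g_0,g_1,g_2$ and each
$u(\cdot,t)$ lie in $\mathcal S(\R_+)$, and that
\begin{equation}\label{pos}
m(x,0)>0,\qquad m(0,t)>0,\qquad g_0(t)\le0 .
\end{equation}
As in \cite{L,BLS}, the decay in $x$ is understood to be locally uniform in $t$.
We write $|g|=|g_0|+|g_1|$, and $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

Equation \eqref{DP} says that $m_t+um_x+3u_xm=0$. Following characteristics back
to the axes gives $m>0$ in $\Omega$. Set
\[
q=m^{1/3},\qquad Y(x,t)=x-\int_x^\infty(q-1)\,dx',\qquad
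\nu_0=\int_0^\infty(q(x,0)-1)\,dx .
\]
The conservation laws $q_t+(uq)_x=0$ and $m_t+(um+u^2-u_x^2+2u)_x=0$ have
integrable fluxes at $x=0$. Therefore $dY=q\,(dx-u\,dt)$ and
\begin{equation}\label{cons}
\sup_t|Y(0,t)|<\infty,\qquad \sup_t\int_0^\infty(q^3-3q+2)\,dx<\infty .
\end{equation}
The last integrand is $(q-1)^2(q+2)\ge0$.

\subsection{The Lax pair}
Equation \eqref{DP} is the compatibility condition of
\begin{equation}\label{lax}
\psi'''-\psi'=\lambda m\psi,\qquad
\psi_t=\lambda^{-1}\psi''-u\psi'+\big(u_x-\tfrac2{3\lambda}\big)\psi ,
\end{equation}
where primes on solutions denote $x$-derivatives \cite{DHH,BS}. The Cauchy data
$\vec\psi=(\psi,\psi',\psi'')^T$ obey $\vec\psi_t=(Z+V)\vec\psi$, where
\[
Z=\begin{pmatrix}-\frac2{3\lambda}&0&\frac1\lambda\\1&\frac1{3\lambda}&0\\
0&1&\frac1{3\lambda}\end{pmatrix},\qquad
V=\begin{pmatrix}u_x&-u&0\\u&0&-u\\u_x-\lambda um&0&-u_x\end{pmatrix}.
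\]
Define
\[
\pr\psi\phi=\psi''\phi-\psi'\phi'+\psi\phi''-\psi\phi,\qquad
\psi\wedge\phi=\psi\phi'-\psi'\phi .
\]
If $\psi$ and $\phi$ solve the $x$-equation for $\lambda$ and $-\lambda$, then
$\pr\psi\phi$ is independent of $x$. It is independent of $t$ if they also solve
the $t$-equations. If both solve the $x$-equation for $\lambda$, then
$\psi\wedge\phi$ solves it for $-\lambda$, and
$(\psi\wedge\phi)''=\psi'\phi''-\psi''\phi'+\psi\wedge\phi$. On Cauchy data the
two operations thus involve neither $\lambda$ nor $m$, and we apply them to
vectors in $\C^3$ as well. They obey the rules of dot and cross products:
\begin{equation}\label{alg}
\begin{gathered}
\pr{v_1\wedge v_2}{v_3}=\det(v_1,v_2,v_3),\qquad
v_3\wedge(v_1\wedge v_2)=\pr{v_3}{v_2}v_1-\pr{v_3}{v_1}v_2,\\
\pr{v_1\wedge v_2}{v_3\wedge v_4}
=\pr{v_1}{v_3}\pr{v_2}{v_4}-\pr{v_1}{v_4}\pr{v_2}{v_3}.
\end{gathered}
\end{equation}

Put $\lambda(\ell)=\ell^3-\ell$, $z(\ell)=(\ell^2-\frac23)/\lambda(\ell)$ and
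$e(\ell)=(1,\ell,\ell^2)^T$. Let $l_1,l_2,l_3$ be the roots of
$\lambda(\ell)=\lambda$ in order of increasing real part, and let $z_i=z(l_i)$.
Then
\[
Ze(l_i)=z_ie(l_i),\quad \pr{e(l_i)}{e(-l_j)}=\lambda'(l_i)\delta_{ij},\quad
e(l_i)\wedge e(l_j)=(l_j-l_i)\,e(l_i+l_j).
\]
If $d=l_j-l_i$, the remaining root $l$ satisfies $d^2=4-3l^2$, and
\begin{equation}\label{zd}
z_j-z_i=\frac{3d}{d^2-1},\qquad
\re(z_j-z_i)=\frac{3(|d|^2-1)\re d}{|d^2-1|^2}.
\end{equation}

Two roots have equal real parts exactly when they are conjugate points of the
hyperbola $H=H_-\cup H_+$, whose branches are parametrized by
\[
\ell_\pm(p)=\pm\sigma(p)-\frac{ip}2,\qquad \sigma(p)=\sqrt{\frac{p^2+4}{12}},
\qquad p\in\R .
\]
The three roots are then $\ell_\pm(p)$, $\ell_\pm(-p)$ and $\mp2\sigma(p)$. The
vertex of $H_-$ is $\ell_*=-1/\sqrt3$, and we set $\lambda_*=\lambda(\ell_*)>0$.
The hyperbola cuts the plane into regions $U_1,U_2,U_3$, numbered from left to
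right, and $\ell\in U_i$ means that $\ell$ is the root $l_i$. For small $\eta$,
the maps $\ell_\pm$ are bi-Lipschitz and conformal on the strip $|\im p|<\eta$.
They send its upper half to the right of $H_\pm$, and their images are disjoint
and stay away from $0$ and $-1$.

\subsection{Analytic eigenfunctions}
For $\ell\in\bar U_1$, let $J(\ell)$ be the Jost solution of the $x$-equation,
defined by $e^{-\ell x}\vec J\to e(\ell)$ as $x\to\infty$. It solves a Volterra
equation, so it is analytic in $\ell\in U_1$ and smooth up to $H_-$. Moreover
$J(\bar\ell)=\overline{J(\ell)}$, and $e^{z(\ell)t}J(\ell)$ solves both equations
\eqref{lax}. Letting $x\to\infty$ shows that
\begin{equation}\label{JJ}
\pr{J(l_1)}{J(-l_3)}=0,\qquad
J(\ell)\wedge J(\bar\ell)=ip\,J(-2\sigma)\quad\text{for }\ell=\ell_-(p).
\end{equation}

Extend $m(\cdot,0)$ to a smooth positive function on $\R$ that equals $1$ for
$x\le-1$, and extend $Y(\cdot,0)$ accordingly. For large $\ell\in\bar U_3$, let
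$e^{z(\ell)t}L_0(\ell)$ be the solution of \eqref{lax} whose continuation at
$t=0$ equals $e^{\ell Y}$ for $x\le-1$. Let $\mathcal D=\diag(q^{-1},1,q)$, and
let $P$ be the matrix with columns $e(l_i)$.

\begin{lemma}\label{wkb}
For fixed $(x,t)$, the Cauchy data of $J(\ell)$ and of $L_0(\ell)$ have the form
\[
e^{\ell Y}\mathcal D\diag(1,\ell,\ell^2)\big((1,1,1)^T+O(1/\ell)\big),
\qquad \ell\to\infty .
\]
For $\ell=\ell_-(p)$, the function
$\rho_0(p)=-\pr{J(\ell)}{L_0(-\bar\ell)}/\pr{J(\bar\ell)}{L_0(-\bar\ell)}\big|_{t=0}$
and its derivative are $O(1/p)$.
\end{lemma}

\begin{proof}
The substitution $\vec\psi=\mathcal DPw$ turns \eqref{lax} into
\[
dw=\big(\diag(l_i)\,dY+q^{-2}q_xN\,dY+O(1/\ell)\big)w ,
\]
where $N=\lim_{\ell\to\infty}P^{-1}\diag(1,0,-1)P$ has zero diagonal. The further
substitution $w=(I+q^{-2}q_x\tilde N)\tilde w$, with
$\tilde N_{ij}=N_{ij}/(l_j-l_i)$ off the diagonal and $\tilde N_{ii}=0$, removes
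the middle term. The remainder is analytic in $1/\ell$, and its $dx$-part is a
Schwartz function of $x$. For $J$, integrate from $x=\infty$. For $L_0$,
integrate from $(-1,0)$ through $(0,0)$ and $(0,t)$ to $(x,t)$; along this path
$Y$ is nondecreasing because $g_0\le0$. In both cases the Volterra kernels
$e^{(l_i-\ell)(Y-Y')}$ have modulus at most $1$. Hence $e^{-\ell Y}w$ is a
coordinate vector plus $O(1/\ell)$. For $J$ at $t=0$, differentiating in $\ell$
costs a factor $O(1+|Y-Y'|)$, so the derivative is $O(1/\ell)$. Evaluating the
two pairings at $x=-1$ gives the claim about $\rho_0$.
\end{proof}

\subsection{The reflection coefficient}
The hypotheses of \cite{BLS} are stated in terms of a parameter $k$, for which
the roots are $l_j=(k_j+k_j^{-1})/\sqrt3$ with $k_j=e^{2\pi ij/3}k$. This
labeling agrees with ours in the sector $0<\arg k<\pi/3$, which covers every
$\lambda$ whose roots have distinct real parts. The region $D_7$ is defined by
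\[
\re l_1<\re l_2<\re l_3,\qquad \re z_2<\re z_1<\re z_3,
\]
and $D_{18}$ by the same inequalities with the indices $1$ and $2$ interchanged.

For $k\in\bar D_n$, a matrix $\tilde\Psi_n$ is defined in \cite{BLS} as the
bounded solution of a system of Fredholm equations. These equations say that the
columns of $\mathcal DP\tilde\Psi_n\diag(e^{l_j(Y+\nu_0)+z_jt})$ are the Cauchy
data of solutions of \eqref{lax}, and that the entry $(\tilde\Psi_n)_{ij}$ is
normalized as follows. If $\re l_i\ge\re l_j$ in $D_n$, it tends to $\delta_{ij}$
as $x\to\infty$. Otherwise it vanishes at the origin when $\re z_i<\re z_j$ in
$D_n$, and it tends to $0$ along the $t$-axis when $\re z_i>\re z_j$ in $D_n$.
Set
\begin{equation}\label{rdef}
r(k)=\big(\tilde\Psi_{18}^{-1}\tilde\Psi_7\big)_{21}(0,0,k)\;e^{i(k^{-1}-k)\nu_0},
\qquad \tfrac{\sqrt5-1}2<k<\tfrac{\sqrt5+1}2 .
\end{equation}
For these $k$ we write $p=k^{-1}-k$. Then $|p|<1$, $l_1=\ell_-(p)$ and
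$l_2=\ell_-(-p)$.

\begin{assumptions}\label{hyp}
The Fredholm determinants have no zeros (there are no solitons), so that
$\tilde\Psi_n$ exists for all $k\in\bar D_n$ with $\lambda\ne0,\pm\lambda_*$.
Moreover, $\sup|r|<1$.
\end{assumptions}

We use the first assumption only for $n=7$ and, at real $k$, for $n=18$.

\section{A scalar Riemann--Hilbert problem}\label{s3}

\subsection{Scattering data at time $t$}
Let $j(\ell,t)$ be the Cauchy data of $J(\ell)$ at $x=0$, so that
$j_t=(Z-z(\ell)+V)j$. Define
\[
A(\ell,t)=\pr{j(\ell,t)}{e(-\ell)},\qquad
B(p,t)=e^{\frac{3ipt}{1+p^2}}\pr{j(\ell_-(p),t)}{e(-\ell_-(-p))} .
\]
By \eqref{zd}, the terms involving $Z$ cancel when these are differentiated:
\begin{equation}\label{ABt}
A_t=\pr{Vj}{e(-\ell)},\qquad B_t=e^{\frac{3ipt}{1+p^2}}\pr{Vj}{e(-\ell_-(-p))} .
\end{equation}

\begin{lemma}\label{bdry}
The following hold for $t\ge0$, locally uniformly in $\ell$.
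\begin{enumerate}[$(a)$]
\item For real $\ell<-1$, $A(\ell,t)$ lies between two positive constants.
\item For $\ell\in\bar U_1$, we have $|j(\ell,t)|\le C\min(1+t,|\ell-\ell_*|^{-1})$.
\item Each $p$-derivative of $j(\ell_-(p),t)$ grows at most polynomially in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The inequalities
\begin{equation}\label{cone}
J>0,\qquad J'<0,\qquad J''>J
\end{equation}
hold for large $x$. They persist as $x$ decreases, because
$(J''-J)'=\lambda mJ$ and $\lambda<0$. Hence $A=(J''-J)+|\ell J'|+\ell^2J$ is
comparable to $|j|$, and \eqref{ABt} gives $|A_t|\le C|g|A$.

$(b)$ First let $\ell=\ell_-(p)$, and let $l=2\sigma(p)>1$ be the third root. Use
the norm $\|v\|=|v_1|+|v_2|/l+|v_3|/l^2$ on $\C^3$. In this norm
$\|V\|\le Cl|g|$ and $\|Z-z(\ell)\|\le C/l$, and the projection
$\Pi v=v-e(l)\pr v{e(-l)}/\lambda'(l)$ is bounded, all uniformly in $p$. Let
$\phi=j(-l,t)$. By \eqref{cone},
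\[
|\pr v\phi|\le\|v\|\,\pr{e(l)}\phi\qquad\text{for all }v\in\C^3 .
\]
Since $\pr j\phi=0$ and $j-\Pi j$ is a multiple of $e(l)$, it follows that
$\|j\|\le4\|\Pi j\|$.

The projection $\Pi$ commutes with $Z$. On its range, $Z-z(\ell)$ has the
imaginary eigenvalues $0$ and $-3ip/(1+p^2)$, so $e^{t(Z-z(\ell))}$ has norm at
most $Cn(t)$ there, where $n(t)=1+\min(t,1/|p|)$. Duhamel's formula for $\Pi j$
gives
\[
\|j(t)\|\le Cn(t)\Big(\|j(0)\|+l\int_0^t|g(s)|\,\|j(s)\|\,ds\Big).
\]
By Gronwall's inequality and Lemma \ref{wkb}, $|j|\le Cn(t)e^{C|\ell|}$ on $H_-$.

On $\bar U_1$ we have $\re\ell\le\ell_*$ and $\re\ell\le-|\ell|/2$. For a large
constant $C'$, the analytic function
\[
e^{C'\ell}\big(\ell-\ell_*-\tfrac1{1+t}\big)\,j(\ell,t)
\]
is therefore bounded on $H_-$ uniformly in $t$. By Lemma \ref{wkb} and
\eqref{cons}, it tends to zero as $\ell\to\infty$ in $\bar U_1$. The maximum
principle gives $(b)$.

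$(c)$ Since $-l$ is an interior point of $U_1$, the $p$-derivatives of $\phi$ are
bounded, by $(b)$ and Cauchy's estimates. By induction on the order, a
$p$-derivative $v$ of $j$ satisfies $v_t=(Z-z(\ell)+V)v+O(t^N)$ and
$\pr v\phi=O(t^N)$ for some $N$. By $(a)$, $\|v\|\le4\|\Pi v\|+O(t^N)$, and the
same Gronwall argument applies.
\end{proof}

By \eqref{ABt}, $A$ and $B$ converge to limits $A_\infty$ and $B_\infty$ with
error $O(t^{-\infty})$. The convergence is locally uniform, and on $H_-$ it holds
for all $p$-derivatives. The last identity in \eqref{alg}, together with
\eqref{JJ}, gives
\begin{equation}\label{unit}
|A_\infty(\ell_-(p))|^2-|B_\infty(p)|^2=p^2A_\infty(-2\sigma(p)),
\end{equation}
and $A_\infty(-2\sigma)>0$ by Lemma \ref{bdry}$(a)$.

\begin{lemma}\label{ident}
We have $r(k)=B_\infty(p)/\overline{A_\infty(\ell_-(p))}$ for $0<|p|<1$. The only
zero of $A_\infty$ in $\bar U_1$ is $\ell_*$, and $A_\infty(\ell_-(p))/p$ is
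smooth and nowhere zero on $\R$.
\end{lemma}

\begin{proof}
Let $k$ be real and let $J_i=e^{l_i\nu_0+z_it}J(l_i)$. By the normalizations at
$x=\infty$, the first column of $\tilde\Psi_7$ corresponds to $J_1$, and the
first two columns of $\tilde\Psi_{18}$ correspond to $J_1-r_*J_2$ and $J_2$ for
some constant $r_*$. Thus $r_*=(\tilde\Psi_{18}^{-1}\tilde\Psi_7)_{21}(0,0,k)$.
Along the $t$-axis, $(\tilde\Psi_{18})_{21}\to0$ and $\mathcal D\to I$. Pairing
$J_1-r_*J_2$ with $e^{-z_2t}e(-l_2)$ and letting $t\to\infty$, we obtain
\[
e^{l_1\nu_0}B_\infty=r_*e^{l_2\nu_0}\,\overline{A_\infty}.
\]
Since $l_2-l_1=ip$, this is the first claim. By \eqref{unit},
$|A_\infty|^2(1-|r|^2)=p^2A_\infty(-2\sigma)$, so $\sup|r|<1$ forces
$A_\infty(\ell_*)=0$. The last claim also follows from \eqref{unit}.

Suppose that $A_\infty(l_1)=0$ with $l_1\in U_1$. By Lemma \ref{bdry}$(a)$ and
$A(-1,t)=2$, we have $l_1\notin(-\infty,-1]$. So $\lambda\neq0$ and the roots
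have distinct real parts. The difference $d=l_3-l_1$ satisfies
$9l_2^2=12-3d^2$ and $3|\re l_2|\le\re d$, which excludes $|d|\le1$. Hence
$\re z_3>\re z_1$ by \eqref{zd}.

By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, the $t$-equation at $x=0$ has a
basis of solutions $\phi_i=e^{z_it}(e(l_i)+o(1))$. Since $j$ is bounded and its
$e(l_1)$-component tends to zero, $e^{z_1t}j$ is a nonzero multiple of $\phi_2$,
and $\re z_2\le\re z_1$. Thus $k\in\bar D_7$. At $x=0$, the solution given by the
second column of $\tilde\Psi_7$ is $O(e^{t\re z_2})$, and its $e(l_1)$-component
is $o(e^{t\re z_2})$. So it too is a multiple of $\phi_2$, and hence of
$e^{z_1t}J(l_1)$. This contradicts $(\tilde\Psi_7)_{22}\to1$ as $x\to\infty$.
\end{proof}

In particular, $r$ is a smooth function of $p\in[-1,1]$.

\subsection{The scalar function}
Let $\zeta=Y/t$ and
\[
\theta(p)=\zeta p-\frac{3p}{1+p^2}.
\]
The subscripts $\rt$ and $\lt$ denote boundary values from the right and from the
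left of each branch of $H$.

\begin{proposition}\label{rh}
For large $t$ and $Y(x,t)\ge0$ there are functions $f(\ell)$ and $\rho_\pm(p)$
with the following properties, where $C$ is independent of $(x,t)$.
\begin{enumerate}[\upshape(i)]
\item The function $f$ is $C^1$ off $H$, is continuous up to $H$ from either
side, and tends to $1$ as $\ell\to\infty$.
\item $f_\rt(\ell_\pm(p))=f_\lt(\ell_\pm(p))+\rho_\pm(p)e^{it\theta(p)}
f_\lt(\ell_\pm(-p))$ for $p\in\R$.
\item $\rho_\pm(-p)=\overline{\rho_\pm(p)}$, $\ \ell_+'\rho_+=\ell_-'\rho_-$, and
$|\rho_\pm|+|\rho_\pm'|\le C/(1+|p|)$.
\item $|\db f(\ell)|\le C\|f\|_\infty e^{-Y\dist(\ell,H)/C}$, and $\db f=0$ for
$|\ell|>C$.
\item $\rho_-=-r+O(t^{-\infty})$ in $C^1[-1,1]$. Also
$f(0)=q\,(1+O(t^{-\infty}))$ and $f(-1)=qe^{Y-x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A solution normalized on the left.} We would like to prescribe the Cauchy
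data $e(\ell)$ at $(0,t)$. A small correction is needed to keep the zero of
$A_\infty$ at the vertex. Differentiating \eqref{JJ} at $p=0$ gives
$-2j\wedge\partial_pj=i\,j(2\ell_*,t)$. By Lemma \ref{bdry},
$|j(\ell_*,t)|^{-1}$ therefore grows at most polynomially. Since
$A(\ell_*,t)=O(t^{-\infty})$, there is a real vector $\varepsilon=O(t^{-\infty})$
with $\pr{j(\ell_*,t)}\varepsilon=A(\ell_*,t)$. Let $L_1(\ell)$ be the solution of
the $x$-equation with Cauchy data $e(\ell)-\varepsilon$ at $(0,t)$, and put
\[
a_i(\ell)=\pr{J(-\ell)}{L_i(\ell)}/\lambda'(\ell),\qquad \ell\in\bar U_3,
\quad i=0,1 .
\]

The function $a_0$ is independent of $(x,t)$ and tends to $1$ at infinity, by
Lemma \ref{wkb}. The numerator of $a_1$ vanishes at the vertex $-\ell_*$, so
$a_1$ is continuous on $\bar U_3$. As $t\to\infty$, $a_1$ converges to
$A_\infty(-\ell)/\lambda'(\ell)$ locally uniformly on $H_+$ and on
$\bar U_3\setminus\{-\ell_*\}$. By the maximum principle it converges locally
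uniformly on $\bar U_3$, and by Lemma \ref{ident} the limit has no zeros.

Fix a large $\Lambda$, and let $\varphi_0$ be a smooth function of $|\lambda|$
that equals $0$ for $|\lambda|\le\Lambda$ and $1$ for $|\lambda|\ge2\Lambda$. For
large $t$ we may define $L=\varphi_0L_0/a_0+(1-\varphi_0)L_1/a_1$ on $\bar U_3$.
Then
\begin{equation}\label{JL}
\pr{J(-\ell)}{L(\ell)}=\lambda'(\ell),\qquad L(\bar\ell)=\overline{L(\ell)} .
\end{equation}

\emph{Definition of $f$.} Let $\vartheta$ be a smooth function of $\re\lambda$
that equals $1$ for $\re\lambda\le-\lambda_*/2$ and $0$ for $\re\lambda\ge0$.
Define $F$ on $U_1$, $U_2$ and $U_3$ by
\[
F(l_1)=J(l_1),\quad F(l_2)=\frac{J(-l_3)\wedge L(-l_1)}{l_3-l_1},\quad
F(l_3)=L(l_3)-\vartheta\,\frac{\pr{L(l_3)}{L(-l_1)}}{\lambda'(l_1)}J(l_1),
\]
and set $f(\ell)=qe^{-\ell Y}F(\ell)$. The last pairing vanishes for
$|\lambda|\ge2\Lambda$, as one sees by evaluating it at $(x,t)=(-1,0)$. Lemma
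\ref{wkb} now gives (i). At $\lambda=0$ we have $J(-1)=e^{-x}$ and
$L(1)=e^x+c_0+c_1e^{-x}$ with $c_0=O(t^{-\infty})$. Hence
$F(0)=1+\frac12c_0e^{-x}$, which gives the two values in (v).

\emph{The jump.} Let $\ell=\ell_-(p)$ with $p\neq0$, and let $l=2\sigma(p)$. Then
$F_\lt(\ell)=J(\ell)$ and $F_\rt(\ell)=J(-l)\wedge L(-\bar\ell)/(l-\bar\ell)$. By
\eqref{JJ}, \eqref{alg} and \eqref{JL},
\[
F_\rt(\ell)=F_\lt(\ell)+\varrho F_\lt(\bar\ell),\qquad
\varrho=-\pr{J(\ell)}{L(-\bar\ell)}/\lambda'(\bar\ell).
\]
On the other branch, $F_\lt(-\ell)=J(\bar\ell)\wedge L(l)/(l-\bar\ell)$. The same
identities show that the pairings of $F_\lt(-\ell)$, $F_\lt(-\bar\ell)$ and
$F_\rt(-\ell)$ with the basis $J(\ell),J(\bar\ell),L(l)$ are, respectively,
\[
(\lambda'(\ell),0,0),\qquad(0,\lambda'(\bar\ell),0),\qquad
(\lambda'(\ell),-\bar\varrho\lambda'(\ell),0).
\]
The final zero is the reason for the term with $\vartheta$. Hence
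\[
F_\rt(-\ell)=F_\lt(-\ell)-\bar\varrho\,\frac{\lambda'(\ell)}{\lambda'(\bar\ell)}
F_\lt(-\bar\ell).
\]
Since $-\lambda'(\bar\ell)/\lambda'(\ell)=(6\sigma-ip)/(6\sigma+ip)=\ell_-'/\ell_+'$,
this proves (ii) with $\rho_-=\varrho\,e^{3ipt/(1+p^2)}$ and
$\rho_+=\rho_-\ell_-'/\ell_+'$. Explicitly,
\[
\rho_-=\varphi_0\rho_0-(1-\varphi_0)\,
\frac{B-e^{3ipt/(1+p^2)}\pr j\varepsilon}{\overline{A-\pr j\varepsilon}} .
\]
The numerator and the denominator vanish at $p=0$. They converge to $B_\infty$
and $\overline{A_\infty}$ in $C^2_{\rm loc}$ with error $O(t^{-\infty})$. After
dividing both by $p$, Lemmas \ref{wkb} and \ref{ident} give (iii) and the rest of
(v).

\emph{The $\db$-derivative.} The function $F$ is analytic off $H$, except when
$\lambda$ lies in the compact set
\[
\{\Lambda\le|\lambda|\le2\Lambda\}\cup
\{|\lambda|\le\Lambda,\ -\lambda_*/2\le\re\lambda\le0\}.
\]
This set avoids $\pm\lambda_*$. On it, the Cauchy data at $x=0$ of $J$ and $L_1$
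are bounded in $t$, by Lemma \ref{bdry}$(b)$ and by definition. On the annulus
the same is true of $L_0(\ell)$, by Gronwall's inequality, since \eqref{zd} shows
that $z(\ell)$ has the largest real part among the $z_i$. As $\db$ falls only on
the cut-offs, the data of $F(l_i)$ and $\db F(l_i)$ are bounded in $t$.

By \eqref{alg}, \eqref{JJ} and \eqref{JL},
\[
F(l_1)\wedge F(l_2)=(l_2-l_1)J(-l_3),\qquad \pr{F(l_3)}{J(-l_3)}=\lambda'(l_3).
\]
Hence $\det(F(l_1),F(l_2),F(l_3))=(l_2-l_1)\lambda'(l_3)$ is bounded away from
zero on our set. Applying $\db$ to the two identities shows that the solution
$\db F(l_i)$ is a combination of the $F(l_n)$ with $n<i$. By Cramer's rule at
$x=0$, the coefficients are bounded. Thus
$\db f(l_i)=\sum_{n<i}O(1)\,e^{(l_n-l_i)Y}f(l_n)$. Since
$\re(l_i-l_n)\ge\dist(l_i,H)/C$ on compact sets, (iv) follows.
\end{proof}

\section{A nonlinear steepest descent theorem}\label{s4}

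For $0<\zeta<3$, the real critical points of $\theta$ are $\pm p_0$, where
$p_0\in(0,1)$ is given by
\begin{equation}\label{p0}
\zeta=\frac{3(1-p_0^2)}{(1+p_0^2)^2}.\quad\text{Here}\quad
\theta(p_0)=-\frac{6p_0^3}{(1+p_0^2)^2},\quad
\theta''(p_0)=\frac{6p_0(3-p_0^2)}{(1+p_0^2)^3}.
\end{equation}
Let $\tau=tp_0^3$, $\mu=\log(1-|\rho_\pm|^2)$ and $\nu=-\mu(p_0)/2\pi$. By
Proposition \ref{rh}(iii), $\mu$ is even and is the same for both signs. Define
\begin{gather}
\delta(\ell)=\exp\Big(\frac1{2\pi i}\int_{-p_0}^{p_0}
\frac{(2s-3i\ell)\,\mu(s)}{s^2-3i\ell s+1-3\ell^2}\,ds\Big),\qquad
K(s,p)=\frac1{s-p}+\frac{s-p/2}{s^2-sp+p^2+3},\notag\\
\chi_0=\frac1\pi\int_{-p_0}^{p_0}(\mu(s)-\mu(p_0))K(s,p_0)\,ds,\label{chi0}\\
\gamma_\pm=\rho_\pm(p_0)\exp i\Big(t\theta(p_0)+\chi_0
+\nu\log\frac{12p_0^2(1+p_0^2)\,t\theta''(p_0)}{3+p_0^2}\Big),\notag
\end{gather}
and let $\beta(\gamma)$ be the function in \eqref{beta}.

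\begin{theorem}\label{sd}
Let $0<\alpha<1$ and $0<c<3$. Suppose that $f$ and $\rho_\pm$ satisfy {\upshape
(i)--(iv)} of Proposition \ref{rh} with $Y=\zeta t$, and that
$|\rho_\pm|\le1-1/C$ on $[-1,1]$. Then, for $\ell\in\{0,-1\}$,
\[
\frac{f(\ell)}{\delta(\ell)}=1+\frac2{\sqrt{t\theta''(p_0)}}
\re\sum_\pm\frac{\beta(\gamma_-)\,\ell_-'(p_0)}{\ell-\ell_\pm(p_0)}
+O\big(p_0\tau^{-\frac{1+\alpha}2}\big)
\]
as $\tau\to\infty$, uniformly for $c\le\zeta<3$.
\end{theorem}

\begin{proof}
The two branches are treated alike, so we write $\ell(p)$, $\rho$, $\gamma$ for
$\ell_\pm(p)$, $\rho_\pm$, $\gamma_\pm$. We put $p=s+iv$ and $d=||s|-p_0|$. The
small constant $c_1>0$ may decrease from line to line.

\step{Step 1: The function $\delta$.}
The quadratic in the definition of $\delta$ is
$-3(\ell-\ell_-(s))(\ell-\ell_+(s))$. For $\ell=\ell_\pm(p)$ its roots are $s=p$
and $s=p/2\pm3i\sigma(p)$. In general, $\log\delta$ is the sum of the values of
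the Cauchy integral of the real function $\mu$ at the two roots. Hence
$\delta^{\pm1}$ are uniformly bounded, $\delta(\infty)=1$, and the only jump is
$\delta_\rt=(1-|\rho|^2)\delta_\lt$ on the arcs $|p|<p_0$. Since $\mu$ is even,
\[
D(p):=\frac{\delta(\ell(-p))}{\delta(\ell(p))}
=\exp\Big(\frac i\pi\int_{-p_0}^{p_0}\mu(s)K(s,p)\,ds\Big).
\]
Write $\mu=-2\pi\nu+(\mu-\mu(p_0))$. The first part integrates explicitly. The
second is Lipschitz and vanishes at $p_0$, so its Cauchy integral is H\"older
continuous there. After scaling by $p_0$, we get
\begin{equation}\label{D}
D(p)=e^{i\chi_0}\Big(\frac{12p_0^2(1+p_0^2)}{3+p_0^2}\Big)^{i\nu}
(p-p_0)^{-2i\nu}\big(1+O(|p/p_0-1|^\alpha)\big)
\end{equation}
for $|p-p_0|<\eta p_0$.

\step{Step 2: Remove the jump.}
Let $\kappa$ be a smooth even function that is supported in $(-\eta,\eta)$ and
equals $1$ near $0$. Set
\[
R(p)=\kappa\Big(\frac v{\min(1,d)}\Big)\times
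\begin{cases}-\rho(s),&|s|>p_0,\ v>0,\\
\rho(s)/(1-|\rho(s)|^2),&|s|<p_0,\ v<0,\\ 0,&\text{otherwise}.\end{cases}
\]
The function $\theta'(s)$ has the sign of $|s|-p_0$, and its modulus is at least
$c_1\min(1,|s^2-p_0^2|)$. Also $\im\theta=v(\theta'(s)+O(v^2))$ and
$|s^2-p_0^2|\ge\max(d^2,p_0d)$. For small $\eta$ it follows that, on the support
of $R$,
\begin{equation}\label{decay}
|e^{it\theta}|\le e^{-c_1tp_0|v|d}\ \text{ if }|s|\le2,\qquad
|e^{it\theta}|\le e^{-c_1t|v|}\ \text{ if }|s|\ge2 .
\end{equation}
Define $G=f/\delta$ outside the images of the strip $|v|<\eta$, and inside them
set
\[
G(\ell(p))=\frac{f(\ell(p))+R(p)e^{it\theta(p)}f(\ell(-p))}{\delta(\ell(p))}.
\]
For $|p|>p_0$, the jump relation (ii) says that $G$ is continuous across $H$. For
$|p|<p_0$ the same is true, because (ii) at $p$ and at $-p$ gives
\[
f_\rt(\ell(p))=(1-|\rho|^2)f_\lt(\ell(p))+\rho e^{it\theta}f_\rt(\ell(-p)).
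\]
So $G$ is bounded, is continuous except at the four points $\ell(\pm p_0)$, and
tends to $1$ at infinity. Since $R(p)R(-p)=0$, we have
$\|f\|_\infty\le C\|G\|_\infty$, and (iv) gives
\begin{equation}\label{dG}
\db_p\,G(\ell(p))=W(p)G(\ell(-p))+O(\|G\|_\infty\omega_2),\qquad
W=De^{it\theta}\db R .
\end{equation}
Outside the strips, $\db G=O(\|G\|_\infty\omega_2)$. Here and below we use the
majorants
\[
\omega_1=p_0^{-\alpha}d^{\alpha-1}e^{-c_1tp_0|v|d}\,1_{\{|v|\le d\}},\qquad
\omega_2=\frac{e^{-c_1t\dist(\ell,H)}}{1+|\ell|},
\]
the first of which is defined on the strips and is zero elsewhere. By
\eqref{decay}, $W=O(\omega_1+\omega_2)$ outside the discs
$|p\mp p_0|<\eta p_0/2$. Indeed, $\db R$ is $O(1/|s|)$ for $|s|\ge2$, and for
$|s|\le2$ it is $O(1/d)$ with $d\ge c_1p_0$.

\step{Step 3: Divide by the local model.}
In the disc $|p-p_0|<\eta p_0$, consider the row vector
$N(p)=(G(\ell(p)),G(\ell(-p)))$. Since $R(-p)=\overline{R(\bar p)}$, equation
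\eqref{dG} becomes
\[
\db N=N\mathbf W+O(\|G\|_\infty\omega_2),\qquad
\mathbf W=\begin{pmatrix}0&\overline{W(\bar p)}\\W(p)&0\end{pmatrix}.
\]
Let $\mathbf M$ be the matrix of Appendix \ref{app}, with the above $\kappa$ and
$\gamma$, evaluated at $w=\sqrt{t\theta''(p_0)}\,(p-p_0)$. Then
$\db_p\mathbf M=\mathbf M\mathbf W^0$, where $\mathbf W^0$ arises from
$\mathbf W$ by three replacements.
\begin{itemize}
\item Replace $\rho(s)$ by $\rho(p_0)$. This changes $\db R$ by $O(1)$. What
remains is $O(1/d)$ and is supported where $|v|$ is comparable to $d$.
\item Replace $D$ by the main term in \eqref{D}. The relative error is
$O((d/p_0)^\alpha)$.
\item Replace $\theta$ by its quadratic Taylor polynomial at $p_0$. The error is
$O(td^2e^{-c_1tp_0d^2})=O(p_0^{-1}e^{-c_1tp_0d^2/2})$.
\end{itemize}
Since $1\le p_0^{-1}\le p_0^{-\alpha}d^{\alpha-1}$ in the disc, we conclude that
$\mathbf W-\mathbf W^0=O(\omega_1)$.

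Let $\varphi(p)$ be a cut-off that is supported in the disc, equals $1$ for
$|p-p_0|\le\eta p_0/2$, and satisfies $|\nabla\varphi|\le C/p_0$. Put
$\mathbf Q=I+\varphi(\mathbf M^{-1}-I)$. Where $\varphi\ne1$ in the disc, $|w|$
is comparable to $\tau^{1/2}$. Hence $\mathbf Q=I+O(\tau^{-1/2})$ there, and
$\mathbf Q^{\pm1}$ are bounded. Define $E$ by
\[
\big(E(\ell(p)),E(\ell(-p))\big)=N\mathbf Q
\]
in the four resulting neighborhoods, and by $E=G$ elsewhere. We have
\[
\mathbf W\mathbf Q+\db\mathbf Q=(1-\varphi)\mathbf W
+\varphi(\mathbf W-\mathbf W^0)\mathbf M^{-1}+\db\varphi\,(\mathbf M^{-1}-I).
\]
With $\beta=\beta(\gamma)$, the expansion \eqref{beta} therefore gives
\begin{equation}\label{dE}
\db(N\mathbf Q)=-\frac{\db\varphi}w\,N\begin{pmatrix}0&\bar\beta\\\beta&0\end{pmatrix}
+O\big(\|E\|_\infty(\omega_1+\omega_2+\tau^{-1}|\nabla\varphi|)\big).
\end{equation}
Outside these neighborhoods, $\db E=O(\|E\|_\infty(\omega_1+\omega_2))$.

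\step{Step 4: Apply the Cauchy--Pompeiu formula.}
The function $E$ is bounded, is continuous off four points, and tends to $1$ at
infinity. So its distributional $\db$-derivative is the pointwise one, and
\begin{equation}\label{CP}
E(\ell)=1+\frac1\pi\int_\C\frac{\db E(\hat\ell)}{\ell-\hat\ell}\,dA(\hat\ell).
\end{equation}
The integrals $\int\omega(\hat\ell)|\ell-\hat\ell|^{-1}dA$ are of the following
orders.
\[
\begin{array}{c|ccc}
\omega&\omega_1&\omega_2&|\nabla\varphi|\\\hline
\text{any }\ell&\tau^{-\alpha/2}&t^{-1/2}&1\\
\ell\in\{0,-1\}&p_0\tau^{-(1+\alpha)/2}&t^{-1}&p_0
\end{array}
\]
For $\omega_1$, substitute $p\mp p_0=(tp_0)^{-1/2}(a+ib)$. The function
$|a|^{\alpha-1}e^{-c_1|ab|}1_{\{|b|\le|a|\}}$ lies in $L^1\cap L^n$ for some
$n>2$, which gives both entries. For $\omega_2$, integrate first in $s$. For
general $\ell$, the Cauchy--Schwarz inequality bounds the contribution of a strip
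by $C\sup_{v'}\int e^{-c_1t|v|}|v-v'|^{-1/2}dv$. The rest of the plane
contributes an exponentially small amount. The other entries are immediate.

Since $t\ge\tau/p_0$, it follows that
$\|E-1\|_\infty\le C\tau^{-\alpha/2}\|E\|_\infty$. Hence
$E=1+O(\tau^{-\alpha/2})$, and $N=(1,1)+O(\tau^{-\alpha/2})$ on the support of
$\nabla\varphi$. For $\ell\in\{0,-1\}$ we may therefore keep only the first term
of \eqref{dE} in \eqref{CP}, with $N=(1,1)$, at a cost of
$O(p_0\tau^{-(1+\alpha)/2})$. The first component contributes
\[
-\frac\beta{\pi\sqrt{t\theta''(p_0)}}\int
\frac{\db\varphi}{p-p_0}\,\frac{\ell'(p)}{\ell-\ell(p)}\,dA(p)
=\frac{\beta\,\ell'(p_0)}{\sqrt{t\theta''(p_0)}\,(\ell-\ell(p_0))},
\]
and the second contributes the complex conjugate. Finally,
$\beta(\gamma)/\gamma$ depends only on $|\gamma|$, so (iii) gives
$\beta(\gamma_+)\ell_+'(p_0)=\beta(\gamma_-)\ell_-'(p_0)$. Since $E=f/\delta$ at
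$0$ and $-1$, the theorem follows.
\end{proof}

\section{Long-time asymptotics in the similarity region}\label{s5}

\begin{theorem}\label{main}
Let $u$ be a smooth solution of \eqref{DP} in $\Omega$ that satisfies the decay
conditions of Section \ref{s2}, the inequalities \eqref{pos}, and Assumptions
\ref{hyp}. Let $0<\alpha<1$, $0<c<3$ and $\xi=x/t$. As $(3-\xi)^{3/2}t\to\infty$,
\begin{align}
q(x,t)&=1+\frac{b_1}{\sqrt t}\cos(b_2t-\nu\log t+b_3)
+O\big((3-\xi)^{-\frac{1+3\alpha}4}t^{-\frac{1+\alpha}2}\big),\label{qas}\\
u(x,t)&=\frac{3b_1}{(1+p_0^2)\sqrt t}\cos(b_2t-\nu\log t+b_3)
+O\big((3-\xi)^{-\frac{1+3\alpha}4}t^{-\frac{1+\alpha}2}\big),\label{uas}
\end{align}
uniformly for $c\le\xi<3$. Here $p_0=k_0^{-1}-k_0\in(0,1)$, with $k_0>0$, solves
\eqref{p0} for $\zeta=\xi$. The function $\mu$ is given by
$\mu(k^{-1}-k)=\log(1-|r(k)|^2)$, $\nu=-\mu(p_0)/2\pi$, $\chi_0$ is given by
\eqref{chi0}, and
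\begin{align*}
b_1&=\sqrt{\frac{2p_0(1+p_0^2)(3+p_0^2)\,\nu}{(3-p_0^2)(4+p_0^2)}},\qquad
b_2=\frac{6p_0^3}{(1+p_0^2)^2},\\
b_3&=\frac\pi4-\chi_0+\nu\log\frac{(1+p_0^2)^2(3+p_0^2)}{72p_0^3(3-p_0^2)}
+\arg\Gamma(i\nu)-\arg r(k_0)\\
&\qquad-\arctan\frac{\sqrt{3(4+p_0^2)}}{p_0}-p_0\chi_1,\\
\chi_1&=-\frac3{2\pi}\int_{-p_0}^{p_0}\frac{(s^2+2)\,\mu(s)}{(s^2+1)(s^2+4)}\,ds .
\end{align*}
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Since $3-\xi$ is comparable to $p_0^2$, the limit in the theorem is
$\tau=tp_0^3\to\infty$, and the error term is of order
$\mathcal E=p_0\tau^{-(1+\alpha)/2}\ge1/t$. Let
\[
Q(X)=t^{-1/2}b_1e^{i(b_2t-\nu\log t+b_3+p_0\chi_1)},
\]
with all coefficients evaluated at $\xi=X/t$. Note that
$Q=O(p_0^2\tau^{-1/2})$.

\step{Step 1: Find $q$ in terms of $Y$.}
Apply Theorem \ref{sd}, with $c/2$ in place of $c$, to the function of
Proposition \ref{rh}. The leading terms depend on $\rho_-\in C^1[-1,1]$ with
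Lipschitz constant $O(\log t)$, so by (v) we may replace $\rho_-$ by $-r$. As
$\mu$ is even, $\delta(0)=1$ and $\delta(-1)=e^{\chi_1}$. At $p=p_0$,
\[
\frac1{\ell_-}+\frac1{\ell_+}=\frac{3ip_0}{1+p_0^2},\qquad
-\ell_-'=\sqrt{\frac{3+p_0^2}{3(4+p_0^2)}}\;
\exp\Big(i\arctan\frac{\sqrt{3(4+p_0^2)}}{p_0}\Big).
\]
The leading term at $\ell=0$ is thus
$6p_0\re(-i\beta(\gamma_-)\ell_-')/\big((1+p_0^2)\sqrt{t\theta''(p_0)}\big)$.
Inserting \eqref{p0}, \eqref{beta} and the definition of $\gamma_-$, we find that
it equals $\re Q(Y)$. The values of $f$ in (v) now give
\begin{equation}\label{inY}
q=1+\re Q(Y)+O(\mathcal E),\qquad Y-x=\chi_1+O(p_0\tau^{-1/2}),
\end{equation}
where all parameters are evaluated at $\zeta=Y/t\in[c/2,3)$.

\step{Step 2: Replace $Y$ by $x$.}
We first show that
\begin{equation}\label{slow}
Q(X+h)=Q(X)e^{-ip_0h}+O((1+h^2)\mathcal E),\qquad |h|\le t^{1/4}.
\end{equation}
In this range $|h|/t=o(p_0^2)$, so $p_0$ and $\tau$ change only by factors
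$1+o(1)$. The function $Q$ equals $\sqrt{p_0/t}\,e^{i(b_2t-\nu\log\tau)}$ times a
smooth function of $p_0\in[0,1)$. This is because $r$ is smooth, because
$\sqrt\nu\,e^{i\arg\Gamma(i\nu)-i\arg r}$ is $\bar r$ times a smooth function of
$|r|^2$, and because $\chi_0$ is seen to be smooth on scaling $s$ by $p_0$. Since
$\partial_Xp_0=O(1/(tp_0))$, we obtain
$\partial_X(Qe^{-ib_2t})=O(p_0^3\tau^{-3/2}\log\tau)$. Also
$\partial_X(b_2t)=-p_0$ and $\partial_X^2(b_2t)=O(p_0^2/\tau)$. This proves
\eqref{slow}. The same proof applies to $\tilde Q=Qe^{-ip_0\chi_1}$.

Now let $c\le\xi<3$ with $\tau$ large. By \eqref{cons}, $Y(\cdot,t)$ is an
increasing bijection onto a half-line with bounded endpoint. Formula \eqref{inY}
applies at the two points where $Y$ takes the values $x\pm t^{1/4}$, and it shows
that these points lie on either side of $x$. So \eqref{inY} applies at $x$, and
$Y-x=O(1)$. Passing from $\zeta$ to $\xi$ then changes $\chi_1$ by
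$O(1/(tp_0))$. By \eqref{slow} with $h=Y-x$,
\[
q(x,t)=1+\re\tilde Q(x)+O(\mathcal E),
\]
which is \eqref{qas}.

\step{Step 3: Find $u$.}
Use \eqref{qas} with a smaller $c$, and \eqref{slow} for $\tilde Q$. Since
$m=q^3$,
\[
m(x+h,t)-1=3\re\big(\tilde Q(x)e^{-ip_0h}\big)+O((1+h^2)\mathcal E),
\qquad |h|\le t^{1/4}.
\]
Solving $u-u_{xx}=m-1$ gives
\[
u(x,t)=g_0(t)e^{-x}+\frac12\int_0^\infty
\big(e^{-|x-x'|}-e^{-x-x'}\big)(m(x',t)-1)\,dx' .
\]
By \eqref{cons}, the integrals of $|m-1|$ over intervals of unit length are
uniformly bounded. Hence the terms containing $e^{-x}$ and the range
$|x'-x|>t^{1/4}$ contribute $O(t^{-\infty})$. Since
$\frac12\int_\R e^{-|h|-ip_0h}\,dh=1/(1+p_0^2)$, we obtain \eqref{uas}. \qed

\begin{remark}
The coefficients agree with those of \cite{BLS}, where $\tilde k_0=p_0/2$. For
the algebraic terms, use $(1-k_0^2)/(1+k_0^2)=p_0/\sqrt{4+p_0^2}$. In the
integrals, substitute $s=k^{-1}-k$. This gives
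\[
-p_0\chi_1=\frac{3\tilde k_0}\pi\int_{k_0}^{1/k_0}\log(1-|r(k)|^2)\,
\frac{1+k^4}{1+k^6}\,dk .
\]
In \eqref{chi0} only the even part of $K(\cdot,p_0)$ matters, and it equals
\[
\frac{3p_0\,(s^4+3s^2+p_0^4+5p_0^2+6)}{2\big((s^3+3s)^2-(p_0^3+3p_0)^2\big)} .
\]
We have $s^3+3s=k^{-3}-k^3$, $(s^4+3s^2+1)(k+k^{-1})=k^5+k^{-5}$ and
$p_0^5+5p_0^3+5p_0=k_0^{-5}-k_0^5$. Therefore
\[
\chi_0=-\frac3{2\pi}\int_{k_0}^{1/k_0}\log\frac{1-|r(k)|^2}{1-|r(k_0)|^2}\;
\frac{(k_0-k_0^{11})(k^6+k^4)+(k_0^5-k_0^7)(k^{10}+1)}
{k_0^{12}k^6-k_0^6(k^{12}+1)+k^6}\,dk .
\]
\end{remark}

\begin{remark}\label{sign}
In the arXiv text of \cite{BLS}, the exponential in \eqref{rdef} is printed as
$e^{i(k-k^{-1})\nu_0}$. Lemma \ref{ident} shows that the opposite sign is needed.
The argument of \cite{BLS} leads to the same conclusion if the constant $\nu_0$
is carried through its last step. With the printed definition of $r$, the term
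$-2p_0\nu_0$ has to be added to $b_3$. Nothing else is affected.
\end{remark}

\appendix
\section{The local model}\label{app}

Let $|\gamma|<1$ and $\nu=-\frac1{2\pi}\log(1-|\gamma|^2)$. Given an even cut-off
$\kappa$, let $R^0(w)$ be $\kappa(\im w/\re w)$ times $-\gamma$ in the first
quadrant, times $\gamma/(1-|\gamma|^2)$ in the third quadrant, and zero
elsewhere. Powers of $w$ use the principal branch. The following classical result
is proved with parabolic cylinder functions \cite{I,DZ}; see also \cite{DMM}.

\begin{theorem}\label{pc}
There is a $2\times2$ matrix $\Phi(w)$, analytic off $\R$, whose continuous
boundary values from above and below satisfy
\[
\Phi_+=\Phi_-\begin{pmatrix}1-|\gamma|^2&-\bar\gamma e^{-iw^2/2}\\
\gamma e^{iw^2/2}&1\end{pmatrix},
\]
and which has the following property. When $\kappa$ is the indicator function of
$[-1,1]$, the matrix
\[
\mathbf M(w)=\Phi(w)\begin{pmatrix}1&\overline{R^0(\bar w)}\,e^{-iw^2/2}\\
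R^0(w)e^{iw^2/2}&1\end{pmatrix}\begin{pmatrix}w^{-i\nu}&0\\0&w^{i\nu}\end{pmatrix}
\]
is bounded, has determinant $1$, and satisfies
\begin{equation}\label{beta}
\mathbf M=I+\frac1w\begin{pmatrix}0&\bar\beta\\\beta&0\end{pmatrix}+O(w^{-2}),\qquad
\beta=\beta(\gamma)=\sqrt\nu\,e^{i(\frac\pi4+\arg\gamma-\arg\Gamma(i\nu))},
\end{equation}
as $w\to\infty$. The bounds are uniform in $\arg w$ and for $\gamma$ in compact
subsets of the unit disc.
\end{theorem}

For this $\kappa$, the matrix $\mathbf M$ is the usual model solution with jumps
on the cross $|\re w|=|\im w|$. Replacing $\kappa$ by the smooth cut-off of
Section \ref{s4} multiplies $\mathbf M$ on the right by a unipotent triangular
matrix of the form $I+O(e^{-c_1|w|^2})$. So $\mathbf M$ remains bounded, has
determinant $1$, and satisfies \eqref{beta}. By the jump relation for $\Phi$, it
is now continuous for $w\neq0$, and differentiation gives
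\[
\db\mathbf M=\mathbf M\begin{pmatrix}0&\overline{W^0(\bar w)}\\W^0(w)&0\end{pmatrix},
\qquad W^0=w^{-2i\nu}e^{iw^2/2}\,\db R^0 .
\]

\end{document}
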